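\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathcal{C}}
\newcommand{\RD}{\mathbf{RD}}
\newcommand{\Map}{\mathsf{Map}}
\newcommand{\G}{\mathbf{\Gamma}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\Id}{\mathsf{Id}}

\title{Cauchy Completions and Singletons in Relational Doctrines:\\ a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A relational doctrine can be made to satisfy the strong rule of unique choice in two ways: by keeping only its strongly Cauchy-complete objects, or by taking all functional and total relations as arrows.
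Dagnino and Pasquali proved that the two results are equivalent exactly when the doctrine has a Cauchy-completion, and exactly when it has singleton objects.
We give a short proof of this theorem, starting from the axioms.
Each of the conditions yields a bijective relation from every object to a strongly Cauchy-complete one.
Conversely, conjugation by such relations is a retraction, which provides the equivalence, the completion and the singletons at once.
\end{abstract}

\section{Introduction}
\label{sect:intro}

Completeness of a metric space can be expressed without sequences.
As Lawvere showed \cite{Lawvere73}, it means that every left adjoint bimodule into the space comes from a non-expansive function.
In logic the corresponding principle is the \emph{rule of unique choice}, which asks functional and total relations to come from functions.
\emph{Relational doctrines} \cite{DP23} are a common setting for the two.
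They equip a category with posets of relations, together with identities, composition and converse.

In \cite{DP25} Dagnino and Pasquali attach two further doctrines to a relational doctrine $R$.
The first, $R_!$, is the restriction of $R$ to the objects satisfying the strong form of the rule.
The second, $\Map^R$, has the functional and total relations of $R$ as its arrows.
They are connected by an inclusion and by the formation of graphs:
\[ R_! \xrightarrow{\ \iota\ } R \xrightarrow{\ \G\ } \Map^R . \]
The main result of \cite{DP25} says that $\G\iota$ is an equivalence if and only if $\iota$ has a left adjoint that is an isomorphism on relations (a \emph{Cauchy-completion}), if and only if $\G$ has a right adjoint of the same kind (given by \emph{singleton objects}).
Its instances include the completion of metric spaces and Walters' description of sheaves on a frame \cite{Walters81}.

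The proof in \cite[Section~4]{DP25} treats the two adjoints separately.
It first computes how a right adjoint of a change-of-base acts on relations, and transfers the result to left adjoints through a duality of relational doctrines.
For the completion it then uses the 2-functor arising from the universal property of $\Map^R$.
For singletons it uses an argument on singletons of singletons.

The proof below needs none of these tools.
It passes through a condition on single objects: \emph{every object has a bijective relation to a strongly Cauchy-complete one}.
This can be read off from each condition of the theorem in a few lines.
In the other direction, conjugation by the bijective relations gives a retraction $F$ of $\G\iota$, and the two adjoints are $F\G$ and $\iota F$.
They have the same unit, the inequalities required of the 2-arrows are equalities, and three of the four triangle identities are composites of identities.
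The only result we quote is the textbook fact that a right adjoint is fully faithful exactly when its counit is invertible.

The pattern has precedents for ordinary categories.
Inverting an equivalence by conjugation, with identities chosen wherever possible, is found in \cite[IV.4]{MacLane}.
Our condition is the analogue of having enough local objects in the theory of localisation of Gabriel and Zisman \cite{GZ}; see \cite[Sections~2.5 and~3.2]{Krause} and, in dual form, \cite{GNPR}.
For elementary existential doctrines with a notion of singletons based on power objects, Pasquali \cite{Pasquali13} already used bijective relations into complete objects to obtain the equivalence with the category of functional relations.
Frey \cite{Frey15} has a related result for triposes.
What we add is that this pattern, applied directly to relations, proves the whole 2-categorical theorem of \cite{DP25}.

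Section~\ref{sect:prelim} fixes the language of relational doctrines.
Section~\ref{sect:ruc} describes $R_!$ and $\Map^R$.
These two sections contain only definitions and elementary facts from \cite{DP23,DP25}, with proofs.
The theorem is stated and proved in Section~\ref{sect:main}.

\section{Preliminaries on relations and graphs}
\label{sect:prelim}

Let $\mathbf{Pos}$ be the category of posets and monotone functions.
For a functor $R\colon(\C\times\C)^{\mathrm{op}}\to\mathbf{Pos}$ and arrows $f\colon X\to A$ and $g\colon Y\to B$, we write $R_{f,g}\colon R(A,B)\to R(X,Y)$ for the \emph{reindexing} along $f$ and $g$.
The posets $R(A,B)$ are the \emph{fibres}, their elements are \emph{relations}, and $\C$ is the \emph{base}.

\begin{definition}[\cite{DP23}]
A \emph{relational doctrine} is such a functor together with relations $d_X\in R(X,X)$ and monotone operations
\[ (-;-)\colon R(X,Y)\times R(Y,Z)\to R(X,Z), \qquad (-)^\bot\colon R(X,Y)\to R(Y,X). \]
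Composition is associative with identities $d_X$, the converse satisfies
\[ (\alpha;\beta)^\bot=\beta^\bot;\alpha^\bot, \qquad d_X^\bot=d_X, \qquad \alpha^{\bot\bot}=\alpha, \]
and for $f\colon X\to A$, $g\colon Y\to B$, $h\colon Z\to C$, $\alpha\in R(A,B)$ and $\beta\in R(B,C)$,
\begin{equation}\label{eq:lax}
\begin{gathered}
d_X\le R_{f,f}(d_A), \qquad
R_{f,g}(\alpha);R_{g,h}(\beta)\le R_{f,h}(\alpha;\beta), \\
R_{f,g}(\alpha)^\bot\le R_{g,f}(\alpha^\bot).
\end{gathered}
\end{equation}
\end{definition}

These doctrines form a 2-category $\RD$.
A \emph{1-arrow} $F\colon R\to R'$ is a functor $\widehat F$ between the bases with a natural family of monotone functions
$\overline F\colon R(X,Y)\to R'(\widehat FX,\widehat FY)$ preserving identities, composition and converse.
It is a \emph{change-of-base} if all these functions are isomorphisms of posets.
A \emph{2-arrow} $\theta\colon F\Rightarrow H$ is a natural transformation $\widehat F\to\widehat H$ such that
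\[ \overline F(\alpha)\le R'_{\theta_X,\theta_Y}(\overline H(\alpha)) \qquad\text{for all }\alpha\in R(X,Y). \]
The 2-arrows are composed and whiskered as natural transformations.
Hence an adjunction or an equivalence in $\RD$ gives one between the bases.

From now on $R$ is a relational doctrine with base $\C$.
A relation $\phi\in R(X,Y)$ is \emph{total} if $d_X\le\phi;\phi^\bot$ and \emph{functional} if $\phi^\bot;\phi\le d_Y$.
We call it a \emph{map} if both inequalities hold, and \emph{bijective} if both are equalities.
The \emph{graph} of an arrow $f\colon X\to A$ is the relation $\Gamma_f=R_{f,\id}(d_A)\in R(X,A)$.

\begin{lemma}[\cite{DP23}]\label{lem:graphs}
Reindexing is given by $R_{f,g}(\alpha)=\Gamma_f;\alpha;\Gamma_g^\bot$.
Graphs are maps, and they satisfy $\Gamma_{\id_X}=d_X$ and $\Gamma_{k\circ f}=\Gamma_f;\Gamma_k$.
\end{lemma}

\begin{proof}
Let $f\colon X\to A$ and $\alpha\in R(A,B)$.
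By \eqref{eq:lax} we have $d_X\le R_{f,f}(d_A)=R_{\id,f}(\Gamma_f)$ and
\[
\Gamma_f;\alpha=R_{f,\id}(d_A);R_{\id,\id}(\alpha)\le R_{f,\id}(\alpha)
\le R_{\id,f}(\Gamma_f);R_{f,\id}(\alpha)\le\Gamma_f;\alpha .
\]
So $R_{f,\id}(\alpha)=\Gamma_f;\alpha$.
The third inequality in \eqref{eq:lax} is an equality, since the converse is a monotone involution.
Therefore $R_{\id,g}(\alpha)=R_{g,\id}(\alpha^\bot)^\bot=\alpha;\Gamma_g^\bot$, and the formula for reindexing follows.
Next,
\[
d_X\le R_{f,f}(d_A)=\Gamma_f;\Gamma_f^\bot, \qquad
\Gamma_f^\bot;\Gamma_f=R_{\id,f}(d_A);R_{f,\id}(d_A)\le d_A .
\]
Finally, $\Gamma_{\id_X}=d_X$ by definition, and $\Gamma_{k\circ f}=R_{f,\id}(\Gamma_k)=\Gamma_f;\Gamma_k$.
\end{proof}

\section{Maps and unique choice}
\label{sect:ruc}

Identity relations are maps, and maps compose by monotonicity.
So there is a category $\Map(R)$ with the objects of $\C$ and with maps as arrows.
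Its isomorphisms are exactly the bijective relations.
Indeed, a bijective $\phi$ has inverse $\phi^\bot$, while if $\phi$ and $\psi$ are mutually inverse maps, then $\psi=\phi^\bot$ because
\[ \psi\le\psi;\phi;\phi^\bot=\phi^\bot=\phi^\bot;\phi;\psi\le\psi . \]

The doctrine $\Map^R$ has base $\Map(R)$, the same fibres and operations as $R$, and reindexing
\[ \Map^R_{\phi,\psi}(\alpha)=\phi;\alpha;\psi^\bot . \]
The first inequality of \eqref{eq:lax} holds because maps are total, the second because they are functional, and the third is an equality.
By Lemma~\ref{lem:graphs} there is a change-of-base $\G\colon R\to\Map^R$ which is the identity on objects and on relations, and sends $f$ to $\Gamma_f$.

\begin{definition}[\cite{DP25}]
An object $Y$ satisfies the \emph{strong rule of unique choice}, or is \emph{strongly Cauchy-complete}, if for every $X$ the function
\[ \C(X,Y)\to\Map(R)(X,Y), \qquad f\mapsto\Gamma_f \]
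is a bijection.
We abbreviate this to \emph{complete}.
\end{definition}

Thus an arrow into a complete object can be defined by giving its graph, and an equation between such arrows can be checked on graphs.
Restricting $R$ to the full subcategory $\C_!$ of complete objects gives the doctrine $R_!$.
The inclusion $\iota\colon R_!\to R$ is the identity on relations, so it too is a change-of-base.

\section{Completions and singletons from a retraction}
\label{sect:main}

We can now introduce the notions to be compared.
The first two come from \cite{DP25}, and the third will connect them.

\begin{definition}
A \emph{Cauchy-completion} of $R$ is a change-of-base left adjoint of $\iota$ in $\RD$.
The doctrine $R$ has \emph{singletons} if the functor $\widehat\G\colon\C\to\Map(R)$ has a fully faithful right adjoint.
It has \emph{enough complete objects} if there is an assignment, to each object $A$, of a complete object $A^*$ and a bijective relation $e_A\in R(A,A^*)$.
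\end{definition}

The following is the only construction that the theorem requires.

\begin{proposition}\label{prop:retraction}
If $R$ has enough complete objects, there are a change-of-base $F\colon\Map^R\to R_!$, an invertible 2-arrow $e\colon\Id_{\Map^R}\Rightarrow\G\iota F$ and a 2-arrow $\eta\colon\Id_R\Rightarrow\iota F\G$ such that
\[ \G\eta=e\G, \qquad F\G\iota=\Id_{R_!}, \qquad \eta\iota=\id, \qquad Fe=\id . \]
\end{proposition}

\begin{proof}
We may take $Y^*=Y$ and $e_Y=d_Y$ whenever $Y$ is complete.
For $\alpha\in R(A,B)$ put
\[ \alpha^*=e_A^\bot;\alpha;e_B\in R(A^*,B^*). \]
Since $e_A^\bot$ is inverse to $e_A$, the operation $(-)^*$ preserves identities, composition and converse, and it satisfies
\begin{equation}\label{eq:conj}
\alpha;e_B=e_A;\alpha^*, \qquad \alpha=e_A;\alpha^*;e_B^\bot .
\end{equation}
It is an isomorphism of posets, with inverse $\beta\mapsto e_A;\beta;e_B^\bot$, and it sends maps to maps.

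Set $\widehat FA=A^*$ and $\overline F(\alpha)=\alpha^*$.
For a map $\phi\in R(A,B)$ and an object $A$, define the arrows $\widehat F\phi\colon A^*\to B^*$ and $\eta_A\colon A\to A^*$ by their graphs:
\[ \Gamma_{\widehat F\phi}=\phi^*, \qquad \Gamma_{\eta_A}=e_A . \]
Comparing graphs shows that $\widehat F$ is a functor.
By Lemma~\ref{lem:graphs}, naturality of $\overline F$ is the equation $(\phi;\alpha;\psi^\bot)^*=\phi^*;\alpha^*;(\psi^*)^\bot$.
So $F$ is a change-of-base.

The first equation in \eqref{eq:conj} gives naturality of $e$ when $\alpha$ is a map.
When $\alpha=\Gamma_f$ it says that $\eta_B\circ f$ and $\widehat F(\Gamma_f)\circ\eta_A$ have the same graph, so $\eta$ is natural too.
The second equation in \eqref{eq:conj} is the condition for both $e$ and $\eta$ to be 2-arrows, with equality.
The definition of $\alpha^*$ is the same condition for the inverse $(e_A^\bot)_A$ of $e$.

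We have $\G\eta=e\G$ by definition of $\eta$.
The operation $(-)^*$ fixes complete objects and the relations between them, so $F\G\iota=\Id_{R_!}$.
For complete $Y$ the graph of $\eta_Y$ is $d_Y$, so $\eta\iota=\id$.
The graph of $\widehat F(e_A)$ is $e_A^\bot;e_A;e_{A^*}=d_{A^*}$, so $Fe=\id$.
\end{proof}

For the converse implications, recall that a right adjoint functor is fully faithful if and only if the counit of the adjunction is invertible \cite[IV.3, Theorem~1]{MacLane}.
Conditions 1--4 below are those of the main result of \cite[Section~4]{DP25}.

\begin{theorem}\label{thm:main}
The following conditions on a relational doctrine $R$ are equivalent:
\begin{enumerate}
\item $\G\iota\colon R_!\to\Map^R$ is an equivalence in $\RD$;
\item $R$ has a Cauchy-completion;
\item $\G$ has a change-of-base right adjoint in $\RD$;
\item $R$ has singletons;
\item $R$ has enough complete objects.
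\end{enumerate}
\end{theorem}

\begin{proof}
$5\Rightarrow1,2,3$.
Take $F$, $e$ and $\eta$ from Proposition~\ref{prop:retraction}.
As $F\G\iota=\Id$ and $e$ is invertible, $\G\iota$ is an equivalence.
We have $F\G\dashv\iota$ with unit $\eta$ and identity counit, because
\[ F\G\eta=Fe\G=\id, \qquad \eta\iota=\id . \]
We have $\G\dashv\iota F$ with unit $\eta$ and counit $e^{-1}$, because
\[ (e^{-1}\G)\circ(\G\eta)=\id, \qquad (\iota Fe^{-1})\circ(\eta\iota F)=\id\circ\id=\id . \]
Both $F\G$ and $\iota F$ are changes-of-base, since their factors are.

\smallskip
$1\Rightarrow5$.
A pseudoinverse $H$ of $\G\iota$ comes with isomorphisms $A\to\widehat HA$ in $\Map(R)$.
These are bijective relations into complete objects.

\smallskip
$2\Rightarrow5$.
Let $L\dashv\iota$ be a Cauchy-completion.
Its counit $c$ is invertible, since $\widehat\iota$ is fully faithful.
Given $A$, consider the complete object $Y=\widehat LA$.
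The graph of the isomorphism $c_Y^{-1}\colon\widehat LA\to\widehat LY$ is bijective.
As $L$ is a change-of-base, this graph is $\overline L(\beta)$ for a unique $\beta\in R(A,Y)$.
Then $\overline L(\beta;\beta^\bot)=\overline L(d_A)$ and $\overline L(\beta^\bot;\beta)=\overline L(d_Y)$.
Since $\overline L$ is injective on each fibre, $\beta$ is bijective.

\smallskip
$3\Rightarrow4$.
Let $\G\dashv S$ in $\RD$, with unit $\sigma$ and counit $\epsilon$.
Given $A$, put $X=\widehat SA$, $s=\sigma_X$ and $t=\widehat S(\epsilon_A)$.
The triangle identities give $t\circ s=\id_X$ and $\Gamma_{\sigma_A};\epsilon_A=d_A$.
Now
\begin{align*}
\epsilon_A;\epsilon_A^\bot
 &\le R_{s,s}\bigl(\overline S(\epsilon_A;d_A;\epsilon_A^\bot)\bigr) &&\text{2-arrow condition for $\sigma$}\\
 &=R_{s,s}\bigl(R_{t,t}(\overline S(d_A))\bigr) &&\text{naturality of $\overline S$ along $\epsilon_A$}\\
 &=d_X &&\text{$t\circ s=\id_X$ and $\overline S(d_A)=d_X$.}
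\end{align*}
Since $\epsilon_A$ is total, $\epsilon_A;\epsilon_A^\bot=d_X$.
Hence $\Gamma_{\sigma_A}=\Gamma_{\sigma_A};\epsilon_A;\epsilon_A^\bot=\epsilon_A^\bot$, and so $\epsilon_A^\bot;\epsilon_A=d_A$.
Thus every $\epsilon_A$ is invertible, and $\widehat S$ is fully faithful.

\smallskip
$4\Rightarrow5$.
Let $\widehat S$ be a fully faithful right adjoint of $\widehat\G$, with invertible counit $\epsilon$.
For all $X$ and $A$, the bijection of the adjunction is the composite
\[
\C(X,\widehat SA)\xrightarrow{\ f\mapsto\Gamma_f\ }\Map(R)(X,\widehat SA)
\xrightarrow{\ \phi\mapsto\phi;\epsilon_A\ }\Map(R)(X,A).
\]
The second function is a bijection, hence so is the first.
Therefore $\widehat SA$ is complete, and $\epsilon_A^\bot$ is a bijective relation from $A$ to it.
\end{proof}

\begin{remark}
The step $3\Rightarrow4$ does not use that $S$ is a change-of-base, so this requirement can be dropped from condition~3.
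The five conditions are also equivalent to $\C_!$ being reflective in $\C$ with unit arrows whose graphs are bijective: this implies condition~5, and $\eta$ is such a unit.
\end{remark}

\begin{remark}
The proof uses no axiom of choice, since each implication into condition~5 supplies the assignment explicitly.
The case distinction that opens the proof of Proposition~\ref{prop:retraction} can be avoided too.
Without it, $F$, $e$ and $\eta$ are built in the same way.
The 2-arrow $\eta\iota$ is then invertible, its inverse at $Y$ having graph $e_Y^\bot$.
Moreover $\widehat F(e_A)=\eta_{A^*}$, as both arrows have graph $e_{A^*}$.
With $\G\eta=e\G$, these facts give the equivalence and the four triangle identities, where the counit of $F\G\dashv\iota$ is now $(\eta\iota)^{-1}$.
\end{remark}

Condition~2 is described informally in \cite{DP25} as reflectivity of the Cauchy-complete objects.
The change-of-base requirement, which is part of the formal statement there, cannot be omitted.

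\begin{example}
Over the category of sets, let $R(X,Y)$ consist of pairs of subsets of $X\times Y$, with the usual order, reindexing and relational operations in each component.
A map is a pair of functions, and the graph of $f$ is $(f,f)$.
So the complete objects are the sets with at most one element.
They form a reflective subcategory, where $A$ is reflected to the image of $A\to1$.
The functor $\widehat\G$ also has a right adjoint, namely $A\mapsto A\times A$.
However, a bijective relation is a pair of bijections, so there is none from a two-element set to a complete object.
Hence all the conditions of Theorem~\ref{thm:main} fail.
\end{example}

\end{document}
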